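\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Johnson-Lindenstrauss Without Random Bits:\\ Deterministic Online Embeddings in Polylogarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Johnson-Lindenstrauss lemma maps $N$ vectors into $O(\log N)$ dimensions. To apply it, one needs either random bits or all the vectors in advance. We show that polylogarithmic dimension can be reached with neither.

We give a deterministic polynomial-time algorithm that receives vectors $x_1,\dots,x_N$ of norm at most $1$, one at a time. When $x_i$ arrives, it commits to a vector $f_i\in\R^s$, where $s=(\eps^{-1}\log N)^{O(1/\eps)}$. For every input sequence,
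\[ |\ip{f_i}{f_k}-\ip{x_i}{x_k}|\le\eps\qquad\text{for all } i,k. \]
In particular, each input may be chosen by an unbounded adversary who has seen all earlier outputs. We also obtain a multiplicative guarantee with no dependence on the aspect ratio: for fixed $\eps>0$ and $0<\alpha<1$, arbitrary points can be mapped deterministically and online into $(\log N)^{O(1)}$ dimensions so that $\|f_i-f_k\|=(1\pm\eps)\|x_i-x_k\|^{\alpha}$.
\end{abstract}

\section{Introduction}

The Johnson-Lindenstrauss (JL) lemma \cite{JL84} is the basic tool for reducing the dimension of Euclidean data. We take its inner product form as our reference. The algorithmic part of the statement is due to Engebretsen, Indyk and O'Donnell \cite{EIO02} and Sivakumar \cite{Siv02}.

\begin{theorem}[\cite{JL84,EIO02,Siv02}]\label{th:jl}
Given $N\ge 2$ vectors in the unit ball of $\R^n$ and $0<\eps<1$, one can compute deterministically, in time $\mathrm{poly}(N,n,1/\eps)$, a linear map $B:\R^n\to\R^s$ with $s=O(\eps^{-2}\log N)$ such that $|\ip{Bx}{By}-\ip{x}{y}|\le\eps$ for any two (possibly equal) of the given vectors.
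\end{theorem}

This algorithm must see all the vectors before it maps any of them. Randomness is what allows one to map vectors as they arrive, and much work has gone into using less of it. The generators of Meka \cite{Mek10} and of Kane and Nelson \cite{KN10} use $O(\log n\log\log n)$ random bits when $N=\mathrm{poly}(n)$ and $\eps$ is fixed. We ask how much randomness is needed to reduce the dimension of vectors that have not yet been seen, and show that none is.

An \emph{online embedding} is a deterministic rule that, knowing $N$, assigns to each $x_i$ an image $f_i$ depending only on $x_1,\dots,x_i$. Such a rule cannot be linear. After seeing the images of $s+1$ orthonormal vectors, an adversary can present a unit combination of them whose image would have to be $0$. Nor can the rule be a fixed nonlinear map, because the sphere contains $2^{\Omega(n)}$ well-separated points. Our main result is that a nonlinear rule which depends on the past does work.

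\begin{theorem}\label{th:main}
For $N\ge4$ and $0<\eps\le1/2$ there is an online embedding of $N$ vectors from the unit ball of $\R^n$ into $\R^s$, with $s=(\eps^{-1}\log N)^{O(1/\eps)}$, such that for every input sequence and all $i,k$,
\[ |\ip{f_i}{f_k}-\ip{x_i}{x_k}|\le\eps. \]
The embedding can be computed in time $\mathrm{poly}(N,n,s)$.
\end{theorem}

The guarantee holds for every sequence, so it holds when the inputs depend on earlier outputs. A random linear map fails in that setting however many random bits it uses. Since $s$ does not depend on $n$, the theorem also gives deterministic online feature vectors of polylogarithmic length for every bounded positive semidefinite kernel.

An additive error says little about points that are very close together. Our second theorem treats all scales at once.

\begin{theorem}\label{th:snow}
For every $0<\alpha<1$ and $0<\eps<1$ there is a constant $c$ such that the following holds. For $N\ge4$ there is an online embedding of $N$ arbitrary points of $\R^n$ into $\R^s$, with $s\le(\log N)^{c}$, such that for every input sequence and all $i,k$,
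\[ (1-\eps)\|x_i-x_k\|^\alpha\le\|f_i-f_k\|\le(1+\eps)\|x_i-x_k\|^\alpha. \]
If the nonzero distances are known to lie in $[1,\Delta]$, the embedding can be computed in time $\mathrm{poly}(N,n,\log\Delta)$.
\end{theorem}

Thus every distance can be recovered from the two images with arbitrarily small relative error. Approximate nearest neighbors and closest pairs are preserved.

We do not shorten the seed of explicit \emph{linear} JL families; whether $O(\log(n/\delta))$ bits suffice for failure probability $\delta$ remains open. Our dimension is polylogarithmic rather than logarithmic, and our proof of Theorem~\ref{th:snow} does not reach $\alpha=1$. The algorithm also stores its past inputs, so it is not a small-space sketch.

\subsection{Related Work}

Clarkson and Woodruff \cite{CW09} obtained JL families from limited independence. The shorter seeds of \cite{Mek10,KN10}, published jointly in \cite{KMN11}, come from reducing the dimension in stages. All these families assume that the input is independent of the seed. Hardt and Woodruff \cite{HW13} showed that linear sketches fail on adaptive inputs even when the adversary sees only the resulting norm estimates. Dimension $\Omega(\log N)$ is necessary even offline; see \cite{LN17,AK17} for the dependence on $\eps$.

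The closest earlier results concern extensions of an existing embedding. Terminal embeddings \cite{EFN17,MMMR18,NN19} extend a JL map on a known set to arbitrary new points. They preserve the distances from a new point to the known set, but not the distances between new points. Mahabadi, Makarychev, Makarychev and Razenshteyn \cite{MMMR18} also extend a map of distortion $D$ to many points at once, with distortion $3D$ and additional coordinates. Repeating either kind of extension compounds the error, and our problem has $N$ rounds of extension.

Online embeddings of general metrics were studied by Indyk, Magen, Sidiropoulos and Zouzias \cite{IMSZ10} and by Newman and Rabinovich \cite{NR20}. We know of no earlier deterministic online construction that achieves the guarantee of either theorem in polylogarithmic dimension.

Our proof draws on several known ideas. We organize time by the logarithmic method of Bentley and Saxe \cite{BS80}. Moving a vector slowly between two copies of a space, according to the logarithm of an amplitude, is related to the map of Kalton and Peck \cite{KP79} and the spirals of \cite{MMMR18}. The passage from one scale to all scales follows Assouad \cite{Ass83}, in the $(1+\eps)$ form used in \cite{GK11,BRS11}. It uses Bartal's random partitions \cite{Bar96}, run online as in \cite{IMSZ10} and averaged as in \cite{LN05}. The new ingredients are the filter of Lemma~\ref{lm:filter} and the accounting that keeps its errors from accumulating.

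\subsection{Outline of Construction}

We first map the inputs, nonlinearly, into a very large space made of orthogonal \emph{slots}. Each slot comes with a finite list of \emph{atoms}, which is known before the slot is first used. Every image will be a combination of atoms whose coefficients have polylogarithmic $\ell_1$ norm. It then suffices to apply Theorem~\ref{th:jl} to the atoms of each slot separately.

The building block is a \emph{filter} for a known set $L$. It splits a vector into a part $P$ that is explained by $L$, a part $Q$ that is nearly orthogonal to all of $L$, and a borderline part $S$. Vectors of $L$ go almost entirely into $P$.

Whenever a dyadic interval of time ends, we build a filter for the vectors that arrived during it. The part $P$ is passed to the older filters for the two halves of the interval. This keeps the new map consistent with the images already output. The part $Q$ is passed on to later intervals, and $S$ is stored in a new slot.

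A filter never expands distances, but it loses some squared norm. We choose its thresholds so that the loss is at most $O(\eps)\|S\|^2$, plus an $O(\eps/\log N)$ fraction of the squared norm of its input. The part $S$ is never filtered again, so the first terms add up to $O(\eps)$ over the whole tree. The second terms add up to $O(\eps)$ because the tree has depth $\log N$. Finally, the $\ell_1$ norm of the coefficients a filter uses is at most a polylogarithmic multiple of its loss. Hence the total $\ell_1$ norm is also small.

\section{Preliminaries}

Unmarked norms and direct sums are Euclidean. For a finite set $L$ of vectors, $\|y\|_L$ is the least value of $\sum_a|\lambda_a|$ over all representations $y=\sum_{a\in L}\lambda_a a$, and is infinite if there is none.

We use standard properties of the nearest-point projection onto a polyhedron.

\begin{lemma}\label{lm:proj}
Let $L\subset\R^n$ be finite and $t>0$. Let $q(x)$ be the point nearest to $x$ in
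\[ \{z:\ |\ip{z}{a}|\le t\text{ for all }a\in L\}, \]
and put $p(x)=x-q(x)$. Then $p$ and $q$ are odd, and:
\begin{enumerate}
\item[(a)] $\ip{p(x)-p(y)}{q(x)-q(y)}\ge0$ for all $x,y$;
\item[(b)] $t\|p(x)\|_L\le\ip{p(x)}{q(x)}\le\|x\|^2/4$;
\item[(c)] $\|q(x)\|^2\le t$ for $x\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polyhedron is symmetric, so both maps are odd. Part (a) is the sum of the optimality conditions $\ip{p(x)}{q(x)-q(y)}\ge0$ and $\ip{p(y)}{q(y)-q(x)}\ge0$.

The vector $p(x)$ lies in the normal cone at $q(x)$. Hence $p(x)=\sum_a\lambda_a a$, where $\lambda_a\ne0$ only if $\ip{a}{q(x)}=t\,\mathrm{sign}(\lambda_a)$. This gives $\ip{p(x)}{q(x)}=t\sum_a|\lambda_a|$, which is the first inequality in (b). The second is $4\ip{p}{q}\le\|p+q\|^2$. Finally, for $x\in L$ we have $\|q(x)\|^2\le\ip{q(x)}{x}\le t$.
\end{proof}

The next lemma reduces preserving inner products to preserving norms.

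\begin{lemma}\label{lm:odd}
Let $R$ be an odd $1$-Lipschitz map between Euclidean spaces. If $\|R(x)\|^2\ge\|x\|^2-\theta$ and $\|R(y)\|^2\ge\|y\|^2-\theta$, then $|\ip{R(x)}{R(y)}-\ip{x}{y}|\le\theta$.
\end{lemma}
\begin{proof}
Expand the two inequalities $\|R(x)\pm R(y)\|^2\le\|x\pm y\|^2$.
\end{proof}

\section{Main Construction}

We may assume that $N=2^h$. Fix $0<\eta\le\eps\le1/2$. The extra parameter $\eta$ will be needed in Section~\ref{sec:snow}. Put
\[ \gamma=\frac{\eps}{16},\qquad \sigma=\frac{\eta}{8h+4}. \]
Let $J$ be the least positive integer for which $\delta:=\frac12(1+\gamma)^{1-J}$ is at most $\eps/(16h+8)$. Then $J=O(\eps^{-1}\log(h/\eps))$ and $\delta=\Theta(\eps/h)$.

Define a probability distribution $w_1,\dots,w_{2J}$ by
\[ w_1+\dots+w_j=\tfrac12(1+\gamma)^{j-J},\qquad w_{2J+1-j}=w_j\qquad(1\le j\le J). \]
Thus $w_1=w_{2J}=\delta$, and $\gamma\delta\le w_j\le1/2$ for all $j$. Write $W_{<j}$ and $W_{>j}$ for the total weight below and above $j$. For $2\le j\le J$ we have $w_j=\gamma W_{<j}$ and $W_{>j}\ge1/2$. By symmetry,
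\begin{equation}\label{eq:weights}
2W_{<j}W_{>j}\ge w_j/\gamma\qquad(1<j<2J).
\end{equation}

We now define the filter for a finite set $L\subset\R^n$. Let $p_j,q_j$ be the maps of Lemma~\ref{lm:proj} for the threshold $t_j=\sigma^2 2^{-j}$, and set
\[ P=\sum_j w_jp_j,\qquad Q=\sum_j w_jq_j,\qquad S=\Big(\sqrt{2w_j}\,(p_j-P)\Big)_{j=1}^{2J}. \]
Then $P(x)+Q(x)=x$, and $S(x)$ consists of $2J$ blocks, each in $\R^n$. The \emph{loss} of the filter at $x$ is
\[ \ell(x)=\|x\|^2-\|P(x)\|^2-\|Q(x)\|^2-\|S(x)\|^2. \]
Let $M=4^J/(\gamma\delta\sigma^2)$.

\begin{lemma}\label{lm:filter}
The map $x\mapsto(P(x),Q(x),S(x))$ is odd and $1$-Lipschitz. Moreover:
\begin{enumerate}
\item[(a)] $0\le\ell(x)\le4\gamma\|S(x)\|^2+2\delta\|x\|^2$;
\item[(b)] $\|P(x)\|_L\le M\ell(x)$, and each block of $S(x)$ has $\|\cdot\|_L$ at most $2M\ell(x)$;
\item[(c)] $\|Q(x)\|^2+\|S(x)\|^2\le\sigma^2$ for $x\in L$.
\end{enumerate}
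\end{lemma}
\begin{proof}
Fix $x,y$, and write $\partial F=F(x)-F(y)$ for any map $F$. Since $q_j-Q=-(p_j-P)$, splitting a second moment into a squared mean and a variance gives
\begin{equation}\label{eq:var}
\sum_jw_j\|\partial p_j\|^2=\|\partial P\|^2+\tfrac12\|\partial S\|^2,\qquad
\sum_jw_j\|\partial q_j\|^2=\|\partial Q\|^2+\tfrac12\|\partial S\|^2.
\end{equation}
As $x-y=\partial p_j+\partial q_j$ for each $j$, it follows that
\[ \|x-y\|^2=\|\partial P\|^2+\|\partial Q\|^2+\|\partial S\|^2+2\sum_jw_j\ip{\partial p_j}{\partial q_j}. \]
The last sum is nonnegative by Lemma~\ref{lm:proj}(a), so the map is $1$-Lipschitz. It is odd because the $p_j$ and $q_j$ are.

From now on take $y=0$ and omit the argument $x$. Put $c_j=\ip{p_j}{q_j}\ge0$. The last identity says that $\ell=2\sum_jw_jc_j$.

For (b), Lemma~\ref{lm:proj}(b) gives $\|p_j\|_L\le c_j/t_j\le\ell/(2w_jt_j)\le M\ell$. Now use the triangle inequality and $2w_j\le1$. For (c), Lemma~\ref{lm:proj}(c) and \eqref{eq:var} give $\|Q\|^2+\frac12\|S\|^2\le\sigma^2/2$.

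It remains to prove the upper bound in (a). Let $i<k$. The thresholds halve at each step, so
\[ |\ip{p_i}{q_k}|\le t_k\|p_i\|_L\le c_i/2. \]
Put $d=p_k-p_i=q_i-q_k$. Then $x=p_i+d+q_k$, and therefore
\[ \ip{x}{d}=\|d\|^2+c_i+c_k-2\ip{p_i}{q_k}. \]
Consequently,
\begin{equation}\label{eq:band}
c_k\ \le\ \ip{x}{p_k-p_i}\ \le\ \|p_k-p_i\|^2+c_k+2c_i.
\end{equation}
Summing the left inequality over consecutive pairs of indices shows that $\ip{x}{p_k-p_i}\ge\sum_{i<j\le k}c_j$. The right inequality then gives
\[ \|p_k-p_i\|^2\ge\sum_{i<j<k}c_j-2c_i. \]
We average this over pairs. Using \eqref{eq:weights} and $c_1,c_{2J}\le\|x\|^2/4$,
\begin{align*}
\|S\|^2=2\sum_{i<k}w_iw_k\|p_k-p_i\|^2
&\ge\sum_j2W_{<j}W_{>j}\,c_j-4\sum_iw_ic_i\\
&\ge\frac{\ell-\delta\|x\|^2}{2\gamma}-2\ell.
\end{align*}
Thus $(1-4\gamma)\ell\le2\gamma\|S\|^2+\delta\|x\|^2$. Since $\gamma\le1/8$, (a) follows.
\end{proof}

We next arrange filters in the binary tree of dyadic subintervals of $\{1,\dots,N\}$. The left and right children of a node $v$ are denoted $v'$ and $v''$. Each node $v$ has a set $L_v$, specified below, and the corresponding filter $(P_v,Q_v,S_v)$ with loss $\ell_v$. It also has a slot $Z_v=(\R^n)^{2J}\oplus\R^n$. Let $Z=\bigoplus_vZ_v$, and write $[a,b]_v$ for the vector of $Z$ that equals $(a,b)$ in slot $v$ and is zero elsewhere.

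Define maps $R_v:\R^n\to Z$ recursively by
\[ R_v(x)=[S_v(x),0]_v+T_v(P_v(x)). \]
Here $T_v(y)=[0,y]_v$ if $v$ is a leaf, and otherwise
\begin{equation}\label{eq:T}
T_v(y)=R_{v'}(y)+R_{v''}(Q_{v'}(y))+[0,\,Q_{v''}(Q_{v'}(y))]_v.
\end{equation}
In words, $P_v(x)$ passes through the left child and then the right child, and what remains is stored at $v$. All the summands lie in mutually orthogonal subspaces.

Evaluating $R_v(x)$ applies the filter at each node $u\subseteq v$ exactly once. We write $y_u$ for the input it receives, so $y_v=x$. Let $R$ denote the map at the root.

\begin{lemma}\label{lm:tree}
For any choice of the sets $L_u$, the maps $T_v$ and $x\mapsto(R_v(x),Q_v(x))$ are odd and $1$-Lipschitz, and
\[ \|x\|^2-\|R_v(x)\|^2-\|Q_v(x)\|^2=\sum_{u\subseteq v}\ell_u(y_u)\le\frac{\eps}{2}\|x\|^2. \]
\end{lemma}
\begin{proof}
Both maps are built by repeatedly replacing one component of an orthogonal sum with the three outputs of a filter. Each such step is odd and $1$-Lipschitz, and lowers the squared norm by the loss of that filter. This proves everything except the last inequality.

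The vectors $S_u(y_u)$ are distinct components of $R_v(x)$, so $\sum_u\|S_u(y_u)\|^2\le\|x\|^2$.

For an internal node $u$ we have $y_{u'}=P_u(y_u)$ and $y_{u''}=Q_{u'}(y_{u'})$. Hence
\begin{align*}
\|P_{u'}(y_{u'})\|^2+\|P_{u''}(y_{u''})\|^2&\le\|P_u(y_u)\|^2,\\
\|y_{u'}\|^2+\|y_{u''}\|^2&\le2\|P_u(y_u)\|^2.
\end{align*}
By the first inequality, the sum of $\|P_u(y_u)\|^2$ over any one level is at most $\|x\|^2$. By the second, $\sum_{u\subseteq v}\|y_u\|^2\le(2h+1)\|x\|^2$. Lemma~\ref{lm:filter}(a) now bounds the total loss by $(4\gamma+(4h+2)\delta)\|x\|^2\le\eps\|x\|^2/2$.
\end{proof}

The map $R$ will depend on the whole input. We choose the sets $L_v$ so that $R(x_i)$ is nevertheless almost determined at time $i$.

Define maps $E_v:\R^n\to\R^n$ and $A_v:\R^n\to Z$ from the root down. At the root, $E_v$ is the identity and $A_v=0$. For the children of $v$, put
\[ E_{v'}=E_v,\qquad A_{v'}=A_v,\qquad E_{v''}=Q_{v'}\circ E_v,\qquad A_{v''}=A_v+R_{v'}\circ E_v. \]
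These maps pass a vector through the maximal dyadic intervals that precede $v$, in order. The map $A_v$ collects what is stored, and $E_v$ gives what is left. Finally, set
\[ L_v=\{E_v(x_i):i\in v\}. \]
This is a subset of the unit ball, since no $Q_u$ increases norms.

The definition is not circular. The maps $E_v$ and $A_v$ involve only nodes that end before $v$ begins. By induction on time, $L_v$ and $R_v$ are known as soon as $v$ ends.

Let $\Phi_v=A_v+R_v\circ E_v$, and let $z_i=\Phi_{\{i\}}(x_i)$. Then $z_i$ depends only on $x_1,\dots,x_i$, and it is supported on slots of nodes that have ended by time $i$.

\begin{lemma}\label{lm:stable}
For every $i$, $\|z_i-R(x_i)\|\le2h\sigma$.
\end{lemma}
\begin{proof}
At the root, $\Phi_v=R$. So it suffices to show that $\Phi_v(x_i)$ moves by at most $2\sigma$ when a node $v\ni i$ is replaced by its child containing $i$.

Let $a=E_v(x_i)\in L_v$. The map $T_v$ is $1$-Lipschitz and $a-P_v(a)=Q_v(a)$, so Lemma~\ref{lm:filter}(c) gives
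\[ \|R_v(a)-T_v(a)\|^2\le\|S_v(a)\|^2+\|Q_v(a)\|^2\le\sigma^2. \]
Thus $\Phi_v(x_i)$ is within $\sigma$ of $A_v(x_i)+T_v(a)$. Now consider \eqref{eq:T} with $y=a$.

If $i\in v'$, then $a\in L_{v'}$, so $\|Q_{v'}(a)\|\le\sigma$. By Lemma~\ref{lm:tree}, the last two terms of \eqref{eq:T} together have norm at most $\sigma$. Dropping them leaves $A_v(x_i)+R_{v'}(a)=\Phi_{v'}(x_i)$.

If $i\in v''$, then $Q_{v'}(a)=E_{v''}(x_i)\in L_{v''}$, so the last term of \eqref{eq:T} has norm at most $\sigma$. Dropping it leaves $\Phi_{v''}(x_i)$.
\end{proof}

An \emph{atom} of slot $v$ is a vector of $Z_v$ that has an element of $L_v\cup L_{v'}\cup L_{v''}$ in one of its $2J+1$ blocks and zero in the others. For a leaf, only $L_v$ is used. Each slot has at most $2N(2J+1)$ atoms. They have norm at most $1$ and are known when $v$ ends. Let $\mathcal A$ be the set of all atoms, and let $K=(4J+2)M$.

\begin{lemma}\label{lm:sparse}
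For every $i$, $\|z_i\|\le1$ and $\|z_i\|_{\mathcal A}\le K$.
\end{lemma}
\begin{proof}
The vector $z_i$ is obtained by passing $x_i$ through a sequence of disjoint intervals, each receiving the $Q$-output of the one before. So each filter is applied at most once. Let $y_u$ be its input and $\ell_u=\ell_u(y_u)$. Summing the identity of Lemma~\ref{lm:tree} along the sequence gives
\[ \|z_i\|^2+\sum_u\ell_u\le\|x_i\|^2\le1. \]
Since $Q_u$ is the identity minus $P_u$, an internal slot $u$ that is used holds
\[ \big[\,S_u(y_u),\ P_u(y_u)-P_{u'}(y_{u'})-P_{u''}(y_{u''})\,\big]_u. \]
A leaf slot holds $[S_u(y_u),P_u(y_u)]_u$. By Lemma~\ref{lm:filter}(b), the vector $S_u(y_u)$ costs at most $4JM\ell_u$ in $\|\cdot\|_{\mathcal A}$. The vector $P_u(y_u)$ appears in at most two slots, at a cost of at most $M\ell_u$ each time. The total is at most $K\sum_u\ell_u\le K$.
\end{proof}

Combining these lemmas with Theorem~\ref{th:jl} gives the following strengthening of Theorem~\ref{th:main}.

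\begin{theorem}\label{th:strong}
For $0<\eta\le\eps\le1/2$ there is an online embedding of $N\ge4$ vectors from the unit ball of $\R^n$ into $\R^s$, with $s=(\eps^{-1}\log N)^{O(1/\eps)}\eta^{-O(1)}$, such that for all $i,k$,
\[ |\ip{f_i}{f_k}-\ip{x_i}{x_k}|\le\eps\qquad\text{and}\qquad\|f_i-f_k\|\le\|x_i-x_k\|+\eta. \]
\end{theorem}
\begin{proof}
Let $\zeta=\sigma^2/(12K^2)$. Before any input arrives, apply Theorem~\ref{th:jl} with error $\zeta$ to an orthonormal family indexed by the nodes. This gives vectors $g_v$ with $|\|g_v\|^2-1|\le\zeta$ and $|\ip{g_u}{g_v}|\le\zeta$ for $u\ne v$.

When a node $v$ ends, apply Theorem~\ref{th:jl} with error $\zeta$ to its atoms. This gives a linear map $B_v$ on $Z_v$. We may take all these maps, and all the vectors $g_v$, to land in the same dimension $s_0=O(\zeta^{-2}\log(NJ))$.

Define a linear map $G$ on $Z$ by $Gz=B_vz\otimes g_v$ for $z\in Z_v$. The algorithm outputs
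\[ f_i=Gz_i\in\R^{s_0^2}. \]
This uses only the maps $B_v$ that are available at time $i$.

Any two atoms $a,b$, in the same slot or in different slots, satisfy $|\ip{Ga}{Gb}-\ip{a}{b}|\le3\zeta$. By Lemma~\ref{lm:sparse},
\begin{equation}\label{eq:G}
|\ip{f_i}{f_k}-\ip{z_i}{z_k}|\le3\zeta K^2=\sigma^2/4.
\end{equation}
Every $x_i$ belongs to the set $L_v$ at the root. Lemmas~\ref{lm:filter}(c) and~\ref{lm:tree} therefore give $\|R(x_i)\|^2\ge\|x_i\|^2-\eps/2-\sigma^2$. By Lemma~\ref{lm:odd}, Lemma~\ref{lm:stable} and \eqref{eq:G},
\[ |\ip{f_i}{f_k}-\ip{x_i}{x_k}|\le(\eps/2+\sigma^2)+4h\sigma+\sigma^2/4\le\eps. \]
Since $R$ is $1$-Lipschitz, \eqref{eq:G} and Lemma~\ref{lm:stable} also give
\[ \|f_i-f_k\|\le\|z_i-z_k\|+\sigma\le\|x_i-x_k\|+(4h+1)\sigma\le\|x_i-x_k\|+\eta. \]
Finally, $4^J=(h/\eps)^{O(1/\eps)}$, so $K$, $1/\zeta$ and $s=s_0^2$ are all bounded as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
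Take $\eta=\eps$ in Theorem~\ref{th:strong}.

For the running time, the algorithm makes $O(N)$ calls to Theorem~\ref{th:jl} and $\mathrm{poly}(N,J)$ projections onto explicit polyhedra. Each projection is a convex quadratic program.

It is enough to solve these programs, and to store the sets $L_v$, to inverse polynomial accuracy. Lemmas~\ref{lm:filter}, \ref{lm:tree} and~\ref{lm:sparse} hold for arbitrary sets $L_v$ in the unit ball, and Lemma~\ref{lm:stable} is affected only by the rounding error. Errors in evaluating the filters accumulate additively, because the filters are $1$-Lipschitz. The map $G$ has polynomially bounded operator norm, since the maps of \cite{EIO02} are scaled sign matrices. Starting from $\eps/2$ in place of $\eps$ absorbs all these errors.
\end{proof}

\section{Preserving Distances at All Scales}\label{sec:snow}

We first treat one scale. The images must be accurate for distances of order $1$, and they must also be H\"older continuous at all smaller distances. Let $\psi(r)=(2-2e^{-r^2/2})^{1/2}$, so that $\psi(r)\le\min(r,\sqrt2)$.

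\begin{lemma}\label{lm:scale}
Fix $0<\beta,\xi<1$. There is an online embedding $x_k\mapsto g_k$ of $N\ge 4$ arbitrary points of $\R^n$, into dimension $(\log N)^{O_{\beta,\xi}(1)}$, such that for all $k,l$, with $r=\|x_k-x_l\|$,
\[ \big|\,\|g_k-g_l\|^2-\psi(r)^2\,\big|\le\xi\qquad\text{and}\qquad\|g_k-g_l\|\le18\min(1,r^\beta). \]
\end{lemma}
\begin{proof}
The Gaussian kernel $e^{-\|x-y\|^2/2}$ is positive semidefinite. By incremental Cholesky factorization we can compute, online, unit vectors in $\R^N$ whose distances are $\psi(\|x_k-x_l\|)$. Apply Theorem~\ref{th:strong} to these vectors, with error $\xi/8$ and
\[ \eta=\min\{\xi/64,\ (\ln N)^{-1/(1-\beta)}\}. \]
The outputs satisfy
\begin{equation}\label{eq:f}
\|f_k\|\le2,\qquad\big|\,\|f_k-f_l\|^2-\psi(r)^2\,\big|\le\xi/2,\qquad\|f_k-f_l\|\le r+\eta.
\end{equation}

We smooth these outputs at scale $\eta$. For $z\ge0$ let $\theta(z)=\max\{0,(N^{1-z}-1)/(N-1)\}$, and put
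\[ u_i(x)=\theta\big(\|x-x_i\|/\eta\big),\qquad\phi_i(x)=u_i(x)\prod_{j<i}(1-u_j(x)),\qquad g_k=\sum_i\phi_i(x_k)f_i. \]
Since $u_k(x_k)=1$, the weights $\phi_i(x_k)$ sum to $1$ and vanish for $i>k$. So $g_k$ is determined at time $k$, and $\|g_k\|\le2$.

The weights also vanish unless $\|x_i-x_k\|<\eta$. Hence $\|g_k-f_k\|\le2\eta$ by \eqref{eq:f}. Squared distances therefore change by at most $32\eta\le\xi/2$, which proves the first claim. For $r\ge\eta$ we get $\|g_k-g_l\|\le\min(4,r+5\eta)\le\min(4,6r)$, which proves the second claim in this range.

Now let $r<\eta$, and put $m_i=\max(u_i(x_k),u_i(x_l))$. The function $\theta$ is nonincreasing, and $|\theta'|\le(\theta+\frac1{N-1})\ln N$ almost everywhere. So
\[ |u_i(x_k)-u_i(x_l)|\le\frac{r\ln N}{\eta}\Big(m_i+\frac1{N-1}\Big). \]
For the analysis only, let $U_1,\dots,U_N$ be independent and uniform in $(0,1)$. Then $\phi_i(x)$ is the probability that $i$ is the first index with $U_i\le u_i(x)$. The probability that this first index is different for $x_k$ and $x_l$ is at most
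\[ \sum_i|u_i(x_k)-u_i(x_l)|\prod_{j<i}(1-m_j)\le\frac{r\ln N}{\eta}\Big(1+\frac N{N-1}\Big)\le\frac{3r\ln N}{\eta}. \]
Thus $\sum_i|\phi_i(x_k)-\phi_i(x_l)|\le6r\ln N/\eta$. Every index with a nonzero weight for either point has $\|x_i-x_k\|<2\eta$, and hence $\|f_i-f_k\|\le3\eta$. We conclude that
\[ \|g_k-g_l\|\le18r\ln N\le18r^\beta, \]
where the last step uses $r^{1-\beta}\ln N\le\eta^{1-\beta}\ln N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:snow}]
Let $\beta=(1+\alpha)/2$ and $\mu=\min(\alpha,\beta-\alpha)$. Put
\[ V=\int_{-\infty}^{\infty}e^{2\alpha z}\psi(e^{-z})^2\,dz, \]
which is finite because $0<\alpha<1$. The constants $D>0$, $T\in\mathbb N$ and $\xi>0$ will be chosen at the end.

For $m\in\mathbb Z$ let $\rho_m=e^{mD/T}$, and let $g^{(m)}_k$ be the output of Lemma~\ref{lm:scale} on the points $x_k/\rho_m$. The image $f_k$ has $T$ blocks. For $0\le b<T$, block $b$ is
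\[ \sqrt{\frac{D}{TV}}\sum_{m\equiv b\ (\mathrm{mod}\ T)}\rho_m^\alpha\big(g_k^{(m)}-g_1^{(m)}\big). \]
Consider two points at distance $r>0$, and put $z_m=\ln(\rho_m/r)$. By Lemma~\ref{lm:scale},
\begin{equation}\label{eq:decay}
\rho_m^\alpha\|g_k^{(m)}-g_l^{(m)}\|\le18\,r^\alpha e^{-\mu|z_m|}.
\end{equation}
In particular, the series defining $f_k$ converge. Equal points have equal images, again by Lemma~\ref{lm:scale}.

Let $\mathcal W$ be the set of $m$ with $-D/2\le z_m<D/2$. It contains exactly one index from each residue class modulo $T$. Within a class the $z_m$ are spaced $D$ apart, so \eqref{eq:decay} bounds the remaining terms by two geometric series. Therefore
\[ \left|\frac{\|f_k-f_l\|}{r^\alpha}-\sqrt\Sigma\right|\le\sqrt{\frac DV}\cdot\frac{36\,e^{-\mu D/2}}{1-e^{-\mu D}},
\qquad\text{where}\quad\Sigma=\frac{D}{TV}\sum_{m\in\mathcal W}e^{2\alpha z_m}\|g_k^{(m)}-g_l^{(m)}\|^2. \]
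Replacing each squared distance in $\Sigma$ by $\psi(e^{-z_m})^2$ changes $\Sigma$ by at most $\xi De^{\alpha D}/V$. The result is a Riemann sum, with mesh $D/T$, for
\[ \frac1V\int_{-D/2}^{D/2}e^{2\alpha z}\psi(e^{-z})^2\,dz, \]
and this integral tends to $1$ as $D\to\infty$.

Choose $D$ large, then $T$ large and $\xi$ small, all depending only on $\alpha$ and $\eps$. Then $\|f_k-f_l\|/r^\alpha$ lies in $[1-\eps,1+\eps]$ for every pair. The dimension is $T$ times that of Lemma~\ref{lm:scale}.

If all nonzero distances lie in $[1,\Delta]$, keep only the scales with $e^{-D/2}\le\rho_m\le e^{D/2}\Delta$. These contain the window $\mathcal W$ of every pair, so the proof is unchanged. There are $O(1+\log\Delta)$ such scales, and each takes polynomial time.
\end{proof}

\begin{thebibliography}{MMMR18}
\bibitem[AK17]{AK17} N. Alon and B. Klartag. Optimal compression of approximate inner products and dimension reduction. FOCS 2017.
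\bibitem[Ass83]{Ass83} P. Assouad. Plongements lipschitziens dans $\R^n$. Bull. Soc. Math. France 111, 1983.
\bibitem[Bar96]{Bar96} Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
\bibitem[BRS11]{BRS11} Y. Bartal, B. Recht and L. Schulman. Dimensionality reduction: beyond the Johnson-Lindenstrauss bound. SODA 2011.
\bibitem[BS80]{BS80} J. Bentley and J. Saxe. Decomposable searching problems I: static-to-dynamic transformation. J. Algorithms 1, 1980.
\bibitem[CW09]{CW09} K. Clarkson and D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
\bibitem[EFN17]{EFN17} M. Elkin, A. Filtser and O. Neiman. Terminal embeddings. Theoret. Comput. Sci. 697, 2017.
\bibitem[EIO02]{EIO02} L. Engebretsen, P. Indyk and R. O'Donnell. Derandomized dimensionality reduction with applications. SODA 2002.
\bibitem[GK11]{GK11} L.-A. Gottlieb and R. Krauthgamer. A nonlinear approach to dimension reduction. SODA 2011.
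\bibitem[HW13]{HW13} M. Hardt and D. Woodruff. How robust are linear sketches to adaptive inputs? STOC 2013.
\bibitem[IMSZ10]{IMSZ10} P. Indyk, A. Magen, A. Sidiropoulos and A. Zouzias. Online embeddings. APPROX-RANDOM 2010.
\bibitem[JL84]{JL84} W. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. Contemp. Math. 26, 1984.
\bibitem[KMN11]{KMN11} D. Kane, R. Meka and J. Nelson. Almost optimal explicit Johnson-Lindenstrauss families. APPROX-RANDOM 2011.
\bibitem[KN10]{KN10} D. Kane and J. Nelson. A derandomized sparse Johnson-Lindenstrauss transform. arXiv:1006.3585.
\bibitem[KP79]{KP79} N. Kalton and N. Peck. Twisted sums of sequence spaces and the three space problem. Trans. Amer. Math. Soc. 255, 1979.
\bibitem[LN05]{LN05} J. Lee and A. Naor. Extending Lipschitz functions via random metric partitions. Invent. Math. 160, 2005.
\bibitem[LN17]{LN17} K. G. Larsen and J. Nelson. Optimality of the Johnson-Lindenstrauss lemma. FOCS 2017.
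\bibitem[Mek10]{Mek10} R. Meka. Almost optimal explicit Johnson-Lindenstrauss transformations. arXiv:1011.6397.
\bibitem[MMMR18]{MMMR18} S. Mahabadi, K. Makarychev, Y. Makarychev and I. Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. STOC 2018.
\bibitem[NN19]{NN19} S. Narayanan and J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
\bibitem[NR20]{NR20} I. Newman and Y. Rabinovich. Online embedding of metrics. SWAT 2020.
\bibitem[Siv02]{Siv02} D. Sivakumar. Algorithmic derandomization via complexity theory. STOC 2002.
\end{thebibliography}
\end{document}
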